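\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bu}{\bar u}
\newcommand{\bth}{\bar\theta}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Creation operators for Bethe vectors\\[4pt]
in $\gl(m|n)$-invariant integrable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We construct Bethe vectors of supersymmetric integrable models without auxiliary Bethe
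roots. For $\gl(1|n)$ with arbitrary $n$, we find a single odd operator whose products,
applied to the pseudovacuum, give the on-shell Bethe vectors. The case $n=2$ proves a
conjecture of Gromov and Levkovich-Maslyuk. For $\gl(k+1|k)$, the creation operator is a
superfield with one even and one odd component, and a Bethe vector is a Berezin integral
of a product of superfields. After an enlargement of the site space, the latter formula
applies to the fundamental spin chain of every $\gl(m|n)$.
\end{abstract}

\section{Introduction}

Gromov, Levkovich-Maslyuk and Sizov \cite{GLMS} proposed to build the eigenvectors of
$\gl_N$-invariant spin chains with the help of just one creation operator. In this paper we
develop such a construction for the superalgebras $\gl(m|n)$.

The usual tool for models of higher rank is the nested Bethe ansatz \cite{Yang} and its
algebraic version (NABA) \cite{KulR}. It was carried over to superalgebras in
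\cite{Kul,BelR}. A Bethe vector obtained in this way depends on momentum-carrying roots
$u_1,\dots,u_a$ and on several sets of auxiliary roots. Explicit formulas for it involve sums
over partitions of all these sets \cite{PRS}.

The proposal of \cite{GLMS} is to replace these sums by the product
\begin{equation}\label{prod}
B(u_1)\cdots B(u_a)\vac ,
\end{equation}
where $B(u)$ is the operator that arises in the separation of variables (SoV) \cite{Skl,Smi}.
Liashyk and Slavnov \cite{LS} proved this for $\gl_3$. They also identified \eqref{prod} at
arbitrary $u_j$ as a semi-on-shell Bethe vector, for which only a part of the Bethe equations
holds. Ryan and Volin \cite{RV1,RV2} then treated $\gl_N$ spin chains of any rank. These
results led to determinant formulas for overlaps and form factors \cite{GLMR,GPR}, and
recently to Bethe equations for $\gl_N$ that contain no auxiliary roots \cite{ABG}.

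Much less is known for superalgebras. For the $\gl(1|2)$ chain, which describes the
supersymmetric t--J model, Gromov and Levkovich-Maslyuk \cite{GLM} conjectured that
\eqref{prod} holds with the non-polynomial operator
\begin{equation}\label{Bg}
B^g(u)=T_{13}\bigl(T_{11}-T_{13}T_{23}^{-1}T_{21}\bigr)T_{23}^{-1}
+T_{23}\bigl(T_{12}-T_{13}T_{23}^{-1}T_{22}\bigr)T_{23}^{-1},
\qquad T_{ij}=T_{ij}(u).
\end{equation}
They proved it for one magnon and tested it numerically on chains of at most five sites. To our
knowledge the conjecture has remained open, and no candidate operator has been proposed for
larger superalgebras. SoV bases for inhomogeneous $\gl(m|n)$ chains were constructed in
\cite{MNV} from the transfer matrix, without a creation operator.

Our goal is to solve this problem at arbitrary rank. We define an operator $B(u)$ as a ratio of
two explicit polynomials in the entries of the monodromy matrix. They are attached to the
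rectangular Young diagrams $m\times(n+1)$ and $(m+1)\times n$. For $\gl(1|n)$ we prove
\eqref{prod}, and for $n=2$ our operator reduces to \eqref{Bg}. If the model has magnons of
both parities, a single creation operator with a scalar exchange relation does not exist. We
show that two operators suffice for $\gl(k+1|k)$, whatever the value of $k$. The Bethe vector is
\begin{equation}\label{superprod}
\int d\eta_b\cdots d\eta_1\;
\bigl(B^+(u_1)+\chi_1B^-(u_1)\bigr)\cdots\bigl(B^+(u_a)+\chi_aB^-(u_a)\bigr)\vac ,
\end{equation}
where the $\chi_j$ are linear forms in Grassmann variables $\eta_1,\dots,\eta_b$. They are
read off from an explicit $a\times a$ matrix that depends on the momentum-carrying roots only.
Any fundamental $\gl(m|n)$ chain is a sector of a $\gl(k+1|k)$ chain, so \eqref{superprod}
describes its Bethe vectors as well.

The proof does not commute $B(u)$ through a Bethe vector. Instead we consider the equations
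that describe the transport of one site around the chain, and impose them only modulo a small
subspace of the site space. We show that the numerator and the denominator of $B(u)$ respect
these weakened equations, and that a solution is fixed by a few of its components. The use of
such equations to reconstruct an eigenvector goes back to Maillet and Niccoli \cite{MN}, and
our choice of basis is a block version of the companion frame of \cite{RV1}.

Section~\ref{S-BN} fixes the notation. In section~\ref{S-SM} we describe the models, their
Bethe vectors, and the operator $B(u)$. The results are stated in section~\ref{S-MR} and
proved in sections~\ref{S-P1}--\ref{S-P4}. Appendix~\ref{A-F} collects properties of the fusion
procedure. Appendix~\ref{A-GLM} identifies our operator with \eqref{Bg}, and
appendix~\ref{A-C} describes how a Bethe vector changes when a site is added.

\section{Basic notions of NABA}\label{S-BN}

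Let $V=\CC^{m|n}$, $m\ge1$, with a basis $e_1,\dots,e_{m+n}$ whose first $m$ vectors are even.
All tensor products are graded, and $P$ is the graded permutation. The $R$-matrix is
\begin{equation}
R(u,v)=1+g(u,v)P,\qquad g(u,v)=\frac{c}{u-v},\qquad c\neq0 .
\end{equation}
Reversing the grading of $V$ amounts to $c\to-c$, so there is no loss in taking $e_1$ even.

A monodromy matrix is an even operator $T(u)$ on $V\otimes\cH$ such that
\begin{equation}\label{RTT}
R_{12}(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u,v).
\end{equation}
We define its entries by $T(u)(e_j\otimes\xi)=\sum_ie_i\otimes T_{ij}(u)\xi$, which is the sign
convention of \cite{GLM}. The transfer matrices $\str T(u)$ commute. The simplest solution of
\eqref{RTT} is the $L$-operator of a site $V_\alpha\cong V$,
\begin{equation}
L_\alpha(u)=R_{0\alpha}(u,\theta_\alpha),
\end{equation}
where $0$ labels the auxiliary space.

\subsection{Notation}

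We set $f(u,v)=1+g(u,v)$ and $h(u,v)=f(u,v)/g(u,v)$. A bar denotes a set of variables,
$\bu=\{u_1,\dots,u_a\}$, and $\bu_j=\bu\setminus u_j$. A set in the argument of $f$ means the
product over this set. We call $\bu$ \emph{admissible} if $u_i-u_j\notin\{0,c,-c\}$ for $i\ne j$.

For admissible $\bu$ put
\begin{equation}\label{rho}
r_{ij}=\frac{R_{ij}(u_i,u_j)}{f(u_i,u_j)},\qquad
\rho^+_j=r_{ja}\cdots r_{j,j+1},\qquad \rho^-_j=r_{1j}\cdots r_{j-1,j}.
\end{equation}
These are combinations of permutations, so they act on the $a$-th tensor power of any graded
space. The $r_{ij}$ satisfy the Yang--Baxter equation and $r_{ij}r_{ji}=1$. For any even
operator $O$ on such a space, taking residues in $z$ gives
\begin{equation}\label{PF}
\str_0\bigl(O_0R_{0a}(z,u_a)\cdots R_{01}(z,u_1)\bigr)
=\str O+\sum_{j=1}^ag(z,u_j)f(u_j,\bu_j)\,(\rho_j^-)^{-1}O_j\rho_j^+ .
\end{equation}
The left-hand side is a transfer matrix, hence the operators $(\rho_j^-)^{-1}O_j\rho_j^+$
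commute. The terms of order $1/z$ yield
\begin{equation}\label{sumrule}
\sum_{j=1}^aO_j=\sum_{j=1}^af(u_j,\bu_j)\,(\rho_j^-)^{-1}O_j\rho_j^+ .
\end{equation}

\subsection{Fused monodromy matrices}

Take a standard tableau of rectangular shape with $d$ boxes, and let $q_i$ be the content
(column minus row) of the box $i$. Let $E$ be the corresponding diagonal matrix unit of the
symmetric group in Young's orthogonal basis. The $\gl(V)$-module $K=EV^{\otimes d}$ is
irreducible or zero \cite{Ser,BerR}. Set
\begin{equation}\label{fused}
T^K(z)=E\,T_1(z_1)\cdots T_d(z_d),\qquad z_i=z+c(q_d-q_i).
\end{equation}
Thus the lower right box carries the argument $z$. By the fusion procedure \cite{Mol,Mol2},
$T^K(z)=T_d(z_d)\cdots T_1(z_1)E$. Therefore $T^K=T^KE$ is an operator on $K\otimes\cH$, and
$(TT')^K=T^KT'^K$ for monodromy matrices with different quantum spaces. For the empty diagram,
$K=\CC$ and $T^K=1$. Since the diagram is a rectangle, the fused $L$-operator is linear
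(see appendix~\ref{A-F}):
\begin{equation}\label{LK}
L^K_\alpha(z)=1+g(z,\theta_\alpha)\cP,\qquad \cP=\sum_{i=1}^dP_{i\alpha}.
\end{equation}

\section{Special NABA-solvable models}\label{S-SM}

We work with a graded version of the class of models singled out in \cite{LS}. Let $W$ be the
span of $e_2,\dots,e_{m+n}$. Fix a twist $\kappa$, that is, an even invertible operator on $V$
with $\kappa e_1=e_1$ and $\kappa W=W$. We call a model \emph{special} if $T(u)$ is rational,
$T(\infty)=\kappa$, and there is a pseudovacuum $\vac$ with
\begin{equation}\label{vacuum}
T_{11}(u)\vac=\lambda(u)\vac,\qquad T_{i1}(u)\vac=0,\qquad
T_{ij}(u)\vac=\kappa_{ij}\vac,\qquad i,j\ge2 .
\end{equation}
We also require $\cH$ to be a direct sum of finite-dimensional sectors labelled by the number
of magnons. For $j\ge2$ the entries $T_{1j}$ raise this number by one and the entries $T_{j1}$
lower it by one. The other entries preserve it.

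The main example is the \emph{fundamental chain}
\begin{equation}\label{chain}
T(u)=\kappa_0L_M(u)\cdots L_1(u),\qquad \cH=V^{\otimes M},\qquad
\vac=e_1^{\otimes M},\qquad\lambda(u)=f(u,\bth).
\end{equation}
Chains whose sites are symmetric powers of $V$ are also special.

\subsection{Bethe vectors}

Define $\beta(u):W\otimes\cH\to\cH$ by $\beta(u)(e_j\otimes\xi)=T_{1j}(u)\xi$. We write
$\beta(u|x)\xi=\beta(u)(x\otimes\xi)$. Relation \eqref{RTT} gives
\begin{equation}\label{ZF}
\beta_1(u_1)\beta_2(u_2)=\beta_2(u_2)\beta_1(u_1)\,r_{12}.
\end{equation}
Sets of Bethe parameters are always assumed to be admissible and to avoid the poles of $T(u)$.
For $F\in W^{\otimes a}$, the first step of NABA produces the vector
\begin{equation}
\BB(\bu;F)=\beta_1(u_1)\cdots\beta_a(u_a)\bigl(F\otimes\vac\bigr).
\end{equation}
It is \emph{on-shell} if $F\ne0$ and
\begin{equation}\label{onshell}
\bigl(\kappa_j\rho_j^+-y_j\rho_j^-\bigr)F=0,\qquad j=1,\dots,a,
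\end{equation}
where
\begin{equation}\label{y}
y_j=\lambda(u_j)\frac{f(\bu_j,u_j)}{f(u_j,\bu_j)} .
\end{equation}
By \eqref{PF}, these conditions say that $F$ is an eigenvector of the nested transfer matrix
and that the first-level Bethe equations hold. A nonzero on-shell vector is an eigenvector of
$\str T(z)$ \cite{KulR,Kul,BelR}. In NABA, the auxiliary roots serve only to construct $F$.

\subsection{Semi-on-shell Bethe vectors}

Suppose that a graded subspace $S\subset W$ of dimension $(d_0|d_1)$ satisfies
\begin{equation}\label{cyclic}
W=S_1\oplus\dots\oplus S_k,\qquad S_j=\kappa^{j-1}S\cong S .
\end{equation}
Then $m=1+kd_0$ and $n=kd_1$. If $\kappa$ has simple spectrum on $W$, a generic $S$ has this
property in each of the following cases:
\[
\dim S=(1|0)\ \text{ for }\gl_{k+1},\qquad
\dim S=(0|1)\ \text{ for }\gl(1|k),\qquad
\dim S=(1|1)\ \text{ for }\gl(k+1|k).
\]
We use two projections. The first is $\pi:V\to V/S$. The second, $p$, projects $V$ onto
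$U=S_k\oplus\CC e_1$ along $S_1\oplus\dots\oplus S_{k-1}$. In the image of $p$ we identify
$S_k$ with $S$ by means of $\kappa^{k-1}$.

By analogy with \cite{LS}, we call $\BB(\bu;F)$ \emph{semi-on-shell} if \eqref{onshell} holds
modulo $S$ in the $j$-th factor,
\begin{equation}\label{semi}
\pi_j\bigl(\kappa_j\rho_j^+-y_j\rho_j^-\bigr)F=0,\qquad j=1,\dots,a,
\end{equation}
with $y_j$ given by \eqref{y}.

\subsection{The creation operator}\label{SS-B}

Let $\mu$ be the rectangle with $m$ rows and $n+1$ columns, and let $\nu$ be the rectangle with
$m+1$ rows and $n$ columns. The following construction applies to both $Y_1=\mu$ and $Y_1=\nu$.

The \emph{hook} of a rectangle is the union of its first $d_0$ rows and its first $d_1$
columns. Let $Y_{j+1}$ be $Y_j$ with its hook removed, and let $\ell_j$ be the number of
removed boxes. Then $Y_{k+1}$ is one box for $\mu$ and is empty for $\nu$. Fix a standard
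tableau on each hook, and number the boxes of $Y_j$ hook after hook, starting from the outer
one. This defines idempotents $E_j$ and modules $K_j$.

Fix a homogeneous ordered basis of $S$. The idempotent of the $j$-th hook cuts out of
$S^{\otimes\ell_j}$ a nonzero irreducible $\gl(S)$-module. Let $w_j$ be its highest vector, and
put
\begin{equation}
\iota_j:K_{j+1}\to K_j,\qquad \iota_j(x)=E_j(w_j\otimes x).
\end{equation}
We define maps $\Omega_j:\cH\to K_j\otimes\cH$ recursively by
\begin{equation}\label{Omega}
\Omega_j=\iota_j\,T^{K_{j+1}}(z)\,\Omega_{j+1},\qquad j=k,\dots,1 .
\end{equation}
For $\nu$ we start from $\Omega_{k+1}=1$, and denote $K_1$ and $\Omega_1$ by $K^\nu$ and
$\Omega^\nu(z)$. For $\mu$ we start from $\Omega_{k+1}\xi=s\otimes\xi$ with $s\in S$, and denote
them by $K^\mu$ and $\Omega^\mu(z|s)$.

Order the basis of $V$ according to the sequence $S_1,\dots,S_k,e_1$. By
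proposition~\ref{P-A}, the highest vectors of $K^\nu$ and $K^\mu$ are
\begin{equation}\label{zeta}
\zeta^\nu=E_1(w_1\otimes\kappa w_2\otimes\dots\otimes\kappa^{k-1}w_k),\qquad
\zeta^\mu=E_1(w_1\otimes\kappa w_2\otimes\dots\otimes\kappa^{k-1}w_k\otimes e_1).
\end{equation}
Here $\kappa$ acts on every tensor factor, and $E_1$, $w_j$ refer to the respective diagram.
Write
\begin{equation}\label{ND}
\Omega^\mu(z|s)=\zeta^\mu\otimes\cN(z|s)+\dots,\qquad
\Omega^\nu(z+c)=\zeta^\nu\otimes\cD(z)+\dots,
\end{equation}
where the dots contain vectors of lower weight. Both $\cN$ and $\cD$ are polynomials in the
entries $T_{ij}(z+lc)$, $l\in\mathbf Z$, with coefficients that do not depend on $\cH$. The
operator $\cD(z)$ preserves the number of magnons and $\cD(\infty)=1$. Hence it has a rational
inverse in every sector. The \emph{creation operator} is
\begin{equation}\label{B}
B(z|s)=\cD(z)^{-1}\cN(z|s).
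\end{equation}
It is linear in $s$ and has the parity of $s$. As with $\beta$, we also regard it as a map
$B(z):S\otimes\cH\to\cH$.

For $\gl(1|n)$, the numerator involves only symmetric powers of $V$ and the denominator only
diagrams with two rows. For $n=0$ and $d_0=1$ we have $\cD=1$, and $B$ is a sum of products of
quantum minors of the type used in \cite{Skl,Smi,GLMS}.

The origin of the definition is as follows. If the entries of $T$ supercommuted and there were
no shifts, \eqref{B} would be the Berezinian of the matrix with columns
$S,TS,\dots,T^{k-1}S,T^ks$. For odd $s$ the last column has the wrong parity, as in the graded
Cramer rule \cite{BeRa}. The modules $K^\mu$ and $K^\nu$ differ precisely by the Berezinian
character, a fact familiar from the supersymmetric $T$-system \cite{Tsu,KSZ}.

\section{Main results}\label{S-MR}

Unless stated otherwise, we assume \eqref{cyclic}. We first describe the solutions of
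\eqref{semi}.

\begin{prop}\label{P-1}
Let $\bu$ be admissible and let $y_1,\dots,y_a$ be arbitrary complex numbers. For every
$G\in S^{\otimes a}$, the system \eqref{semi} has a unique solution $F_G\in W^{\otimes a}$ with
$p^{\otimes a}F_G=G$. It is a polynomial in the $y_j$, whose coefficients are rational in $\bu$
and regular on admissible sets.
\end{prop}

The central result of the paper is that $B(u)$ generates exactly the semi-on-shell vectors.

\begin{prop}\label{P-2}
In every special model, for every $a$ and every $G\in S^{\otimes a}$,
\begin{equation}\label{main}
B_1(u_1)\cdots B_a(u_a)\bigl(G\otimes\vac\bigr)=\BB(\bu;F_G),
\end{equation}
where the $y_j$ are given by \eqref{y}.
\end{prop}

This is an identity of rational functions of $\bu$. In particular, the left-hand side is
regular at every set of Bethe parameters. For fundamental chains each factor is regular there
separately, see proposition~\ref{P-4}.

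If $S$ is one-dimensional, proposition~\ref{P-1} shows that a solution of \eqref{onshell} is
proportional to $F_G$ with $G=s^{\otimes a}$. This gives the following statement.

\begin{cor}\label{C-1}
Consider a special $\gl(1|n)$-invariant model. Let $s$ be a cyclic vector of $\kappa$ in $W$,
and put $B(u)=B(u|s)$. Every on-shell Bethe vector with momentum-carrying roots $\bu$ equals
$B(u_1)\cdots B(u_a)\vac$ up to a nonzero factor. For $n=2$, $s=e_3$ and $\kappa_{23}\neq0$ one
has $B(u)=\kappa_{23}B^g(u)$. Hence the conjecture of \cite{GLM} is true.
\end{cor}

The comparison with \eqref{Bg} is made in appendix~\ref{A-GLM}. The same argument applies to
$\gl_N$, where \eqref{main} is a statement of the kind anticipated at the end of \cite{LS}.

Now let $\dim S=(1|1)$, with an even basis vector $s_+$ and an odd one $s_-$. For
$I\subset\{1,\dots,a\}$, let $s_I\in S^{\otimes a}$ have $s_-$ at the positions $I$ and $s_+$
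elsewhere. It remains to find $G$ for an on-shell vector. Let permutations act on $\CC^a$ by
permuting its basis $\varepsilon_1,\dots,\varepsilon_a$, and define the $a\times a$ matrix
\begin{equation}\label{Lax}
\cL=\sum_{j=1}^ay_jf(u_j,\bu_j)\,(\rho_j^-)^{-1}\varepsilon_j\varepsilon_j^{\,t}\,\rho_j^- .
\end{equation}
Moving $u_j$ to the first position, one finds
$\varepsilon_j^{\,t}\rho_j^-(\rho_l^-)^{-1}\varepsilon_l=1/h(u_l,u_j)$. So in the triangular
basis $(\rho_l^-)^{-1}\varepsilon_l$, and with $y_j$ from \eqref{y}, the entries of $\cL$ are
\[
\frac{\lambda(u_j)f(\bu_j,u_j)}{h(u_l,u_j)} .
\]
This is the Ruijsenaars--Schneider Lax matrix. Its on-shell eigenvalues are known to be
eigenvalues of the twist \cite{GZZ,TZZ}, and \cite{LS} used this to remove the auxiliary roots
from the $\gl_3$ Bethe equations. We need its invariant subspaces.

\begin{prop}\label{P-3}
Let $\dim S=(1|1)$, and let the even and odd blocks of $\kappa|_W$ have no common eigenvalue.
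Let $F\ne0$ solve \eqref{onshell}. Consider the sum of the generalized eigenspaces of $\cL$ that
belong to the eigenvalues of the odd block, and let the columns of an $a\times b$ matrix
$\varphi$ form a basis of it. Then $F$ has exactly $b$ odd tensor factors and, up to a nonzero
factor,
\begin{equation}
p^{\otimes a}F=\sum_{\#I=b}\det(\varphi_I)\,s_I ,
\end{equation}
where $\varphi_I$ consists of the rows of $\varphi$ with numbers in $I$.
\end{prop}

\begin{cor}\label{C-2}
Consider a special $\gl(k+1|k)$-invariant model in which $\kappa|_W$ has simple spectrum. Up to
a nonzero factor, every on-shell Bethe vector is given by \eqref{superprod}, with
\[
B^\pm(u)=B(u|s_\pm),\qquad \chi_j=\sum_{l=1}^b\varphi_{jl}\eta_l .
\]
The same formula gives the on-shell Bethe vectors of a fundamental $\gl(m|n)$ chain with such a
twist, for any $m$ and $n$. In that case the $B^\pm$ are the operators of a $\gl(k+1|k)$ chain
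with the same inhomogeneities and $k=\max(m-1,n)$.
\end{cor}

Indeed, the Berezin integral produces the minors $\det(\varphi_I)$ with a common sign, and the
first claim follows from propositions~\ref{P-1}--\ref{P-3}. For the second claim, enlarge $W$
to $\CC^{k|k}$ and extend $\kappa$ by new distinct eigenvalues. The original chain is a subspace
of the new one. Neither $\BB(\bu;F)$ nor the system \eqref{onshell} changes for
$F\in W^{\otimes a}$. The intermediate vectors in \eqref{superprod} may leave this subspace,
but the result lies in it.

Our last statement concerns the operators themselves. Its third part does not assume
\eqref{cyclic} and explains why \eqref{superprod} contains two of them.

\begin{prop}\label{P-4}
Fundamental chains have the following properties.
\begin{enumerate}
\item[(i)] For all $\bth$, including coinciding $\theta_\alpha$, the operator $B(u)$ has no
poles outside $\bth$, and
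$B_1(u_1)B_2(u_2)=B_2(u_2)B_1(u_1)\,r_{12}$. For $\gl(1|n)$ this means
\begin{equation}\label{exch}
B(u)B(v)=-\frac{u-v-c}{u-v+c}\,B(v)B(u).
\end{equation}
\item[(ii)] If $\kappa$ has simple spectrum on $V$ and $\bth$ is generic, then $\cH$ has a basis
of on-shell Bethe vectors.
\item[(iii)] Let $m\ge2$, $n\ge1$, and let $\kappa$ have simple spectrum on $V$. Let $X(u)$ be a
fixed rational expression in the entries $T_{ij}(u+lc)$ with complex coefficients, defined on
the one-site chain. Suppose that $X(u)\vac$ gives all one-magnon Bethe vectors of that chain at
their roots. Then $X(u)X(v)$ and $X(v)X(u)$ are linearly independent on a generic two-site
chain.
\end{enumerate}
\end{prop}

For $\gl(1|2)$, the absence of extra poles and the factor in \eqref{exch} were observed on short
chains in \cite{GLM}. Part (ii) shows that corollaries~\ref{C-1} and~\ref{C-2} generically give
all eigenvectors. We include its short proof for convenience; much finer completeness results
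are in \cite{CLV}.

\section{Proof of proposition~\ref{P-1}}\label{S-P1}

In this section and in the next one we use \eqref{cyclic}, but not the invertibility of
$\kappa$.

\subsection{Uniqueness}

Give $S_j$ degree $j$ and give $e_1$ degree $k$. This grades the tensor powers of $V$ and the
modules $K$. Permutations and the projections $\pi$, $p$ preserve the degree. The twist raises
it by at most one. The part $J$ of $\kappa$ that raises the degree maps $S_j$ isomorphically
onto $S_{j+1}$ for $j<k$, and $\ker J=U$.

Let $\varrho^\pm_\alpha$ be the operators \eqref{rho} built from
$\bth=\{\theta_1,\dots,\theta_M\}$. We prove uniqueness in a form that will be used twice.

\begin{lemma}\label{L-U}
Let $\bth$ be admissible, and let $\Lambda_\alpha$ be degree-preserving operators on
$K\otimes V^{\otimes M}$. If
\[
\pi_\alpha\bigl(\kappa_\alpha\varrho_\alpha^+-\Lambda_\alpha\varrho^-_\alpha\bigr)\xi=0,
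\qquad\alpha=1,\dots,M,
\]
and $p^{\otimes M}\xi=0$, then $\xi=0$.
\end{lemma}

{\sl Proof.} Suppose that $\xi\neq0$, and let $\xi'$ be its nonzero component of highest degree.
In the next degree the equations read $\pi_\alpha J_\alpha\varrho^+_\alpha\xi'=0$. Since
$\ker\pi J=U$, the factor $\alpha$ of $\varrho^+_\alpha\xi'$ lies in $U$.

We show by downward induction on $\alpha$ that the factor $\alpha$ of $\xi'$ itself lies in $U$.
Assume this for $\alpha+1,\dots,M$. Each of these sites occurs in $\varrho^+_\alpha$ only once.
So a vector of $\ker p$ that is permuted out of the site $\alpha$ cannot return, and
\[
0=(1-p)_\alpha\varrho_\alpha^+\xi'
=\prod_{\alpha'>\alpha}f(\theta_\alpha,\theta_{\alpha'})^{-1}\,(1-p)_\alpha\xi' .
\]
This completes the induction. Thus $\xi'=p^{\otimes M}\xi'=0$, a contradiction. \qed

Taking $K=\CC$, $\bth=\bu$ and $\Lambda_j=y_j$, we obtain the uniqueness of $F_G$.

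\subsection{Existence}\label{SS-E}

For $a=1$, the map $x\mapsto(\pi(\kappa-y)x,\,px)$ from $W$ to $(W/S)\oplus S$ is injective by
the lemma, hence bijective. So there is an even map $Z(y):S\to W$ with
\begin{equation}\label{Z}
\pi(\kappa-y)Z(y)=0,\qquad pZ(y)=1 .
\end{equation}

For general $a$ we use an auxiliary problem. Let $x=(x_1,\dots,x_a)$ vary in a small ball on
which all subset sums of the $x_l$ are distinct. Consider \eqref{onshell} with the twist
$\mathrm{diag}(x)$ on the subspace of $(\CC^a)^{\otimes a}$ spanned by the permutations of
$\varepsilon_1\otimes\dots\otimes\varepsilon_a$. We identify this subspace with the group
algebra of the symmetric group. When all differences $u_i-u_j$ tend to infinity, the commuting
operators $(\rho_j^-)^{-1}\mathrm{diag}(x)_j\rho_j^+$ tend to $\mathrm{diag}(x)_j$, whose joint
spectrum is simple. For large differences they therefore have a joint eigenvector $\psi$ close
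to the unit of the group algebra. Its eigenvalues $y_j$ are holomorphic in $(\bu,x)$ and close
to $x_j$. In particular $\psi$ is invertible, and the pairs $(\bu,y)$ so obtained cover a
nonempty open set $\mathcal O$.

Put $W^\sharp=S\otimes\CC^a$, $\kappa^\sharp=1\otimes\mathrm{diag}(x)$ and
$p^\sharp(s\varepsilon_l)=s$. For any $s_1,\dots,s_a\in S$, the vector
\begin{equation}\label{sharp}
F^\sharp=\psi\,(s_1\varepsilon_1\otimes\dots\otimes s_a\varepsilon_a)
\end{equation}
solves \eqref{onshell} with the twist $\kappa^\sharp$. Define $t:W^\sharp\to W$ by
$t(s\varepsilon_l)=Z(x_l)s$. By \eqref{Z} we have $\pi\kappa t=\pi t\kappa^\sharp$ and
$pt=p^\sharp$. Since $t^{\otimes a}$ commutes with permutations, $t^{\otimes a}F^\sharp$ solves
\eqref{semi}. Its projection is $\psi(s_1\otimes\dots\otimes s_a)$, and these vectors span
$S^{\otimes a}$. Hence $F_G$ exists on $\mathcal O$ for every $G$.

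The linear system formed by \eqref{semi} and $p^{\otimes a}F=G$ has full column rank for all
admissible $\bu$ and all $y$. Its consistency is expressed by the vanishing of minors, so it
extends from $\mathcal O$ to all such points. By Cramer's rule the solution is a rational
function regular at each of them. In particular it is polynomial in $y$. This proves
proposition~\ref{P-1}.

\section{Action of $\Omega$ in the fundamental chain}\label{S-Act}

We use the following property from proposition~\ref{P-A}: the idempotent $E_j$ annihilates
every tensor with more than $\ell_j$ factors in $S$. Since $w_j$ already has $\ell_j$ such
factors,
\begin{equation}\label{kill}
E_j(w_j\otimes x)=0\quad\text{whenever one tensor factor of $x$ lies in $S$.}
\end{equation}

\subsection{Transport of one site}

Write $\Omega_j[T]$ for \eqref{Omega} built from a monodromy matrix $T$, for either of the two
diagrams. The next lemma does not involve the pseudovacuum.

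\begin{lemma}\label{L-Cov}
Let $T'$ be any monodromy matrix and let $L=L_\alpha$ belong to an additional site. Then
$\pi_\alpha\Omega_j[LT']$ vanishes on vectors whose factor $\alpha$ lies in $S$, and
\begin{equation}\label{cov}
\pi_\alpha\Omega_j[LT']=\pi_\alpha L^{K_j}(z)\,\Omega_j[T'L].
\end{equation}
\end{lemma}

{\sl Proof.} The operator $\pi_\alpha P_{i\alpha}$ vanishes if the auxiliary factor $i$ lies in
$S$. By \eqref{LK}, this proves the lemma for $j=k+1$ and also gives
\begin{equation}\label{step1}
\pi_\alpha L^{K_j}\iota_j=\pi_\alpha\iota_jL^{K},\qquad K=K_{j+1}.
\end{equation}
The right-hand side of \eqref{step1} vanishes if the factor $\alpha$ lies in $S$. Indeed, the
identity term of $L^K$ is killed by $\pi_\alpha$, and the other terms are killed by
\eqref{kill}. Therefore $\pi_\alpha\iota_jL^K=C\pi_\alpha$ for some linear map $C$.

Assume the lemma for $j+1$. Since $T'^K$ commutes with $\pi_\alpha$,
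\[
\pi_\alpha\Omega_j[LT']=\pi_\alpha\iota_jL^KT'^K\,\Omega_{j+1}[LT']
=C\,T'^K\,\pi_\alpha\Omega_{j+1}[LT'] .
\]
This proves the first claim for $j$. By \eqref{cov} for $j+1$, the last expression equals
\[
C\,T'^K\pi_\alpha L^K\,\Omega_{j+1}[T'L]=\pi_\alpha\iota_jL^K\,(T'L)^K\,\Omega_{j+1}[T'L].
\]
Applying \eqref{step1} we get \eqref{cov} for $j$. \qed

Now let $T$ be the chain \eqref{chain} with admissible $\bth$, and let $T'$ be the same chain
without the site $\alpha$. The Yang--Baxter equation and $[R,\kappa\otimes\kappa]=0$ give
\begin{equation}\label{intertw}
\kappa_\alpha\varrho^+_\alpha\;T=(L_\alpha T')\;\kappa_\alpha\varrho^+_\alpha,\qquad
\varrho^-_\alpha\;T=(T'L_\alpha)\;\varrho^-_\alpha .
\end{equation}
Suppose that $\xi\in\cH$ satisfies
$\pi_\alpha(\kappa_\alpha\varrho^+_\alpha-\tau_\alpha\varrho^-_\alpha)\xi=0$ with a scalar
$\tau_\alpha$. By \eqref{intertw} and the first claim of the lemma,
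\[
\pi_\alpha\kappa_\alpha\varrho_\alpha^+\Omega_1[T]\xi
=\pi_\alpha\Omega_1[L_\alpha T']\kappa_\alpha\varrho^+_\alpha\xi
=\tau_\alpha\pi_\alpha\Omega_1[L_\alpha T']\varrho^-_\alpha\xi .
\]
Using \eqref{cov} and then \eqref{intertw} again, we obtain
\begin{equation}\label{siteOmega}
\pi_\alpha\bigl(\kappa_\alpha\varrho^+_\alpha
-\tau_\alpha L_\alpha^{K_1}(z)\varrho^-_\alpha\bigr)\,\Omega_1[T]\,\xi=0 .
\end{equation}

\subsection{Projection onto $U^{\otimes M}$}

Write the chain as $T=\kappa_0T^0$. The untwisted matrix $T^0$ is a combination of permutations,
so it is defined for any site space and commutes with any even map applied to all factors. The
row $\beta$ does not depend on $\kappa$. Let $\beta^U$ be this row for the site space $U$. Then
\begin{equation}\label{projbeta}
p^{\otimes M}\beta(u|x)=\beta^U(u|px)\,p^{\otimes M}.
\end{equation}

\begin{lemma}\label{L-Res}
In the fundamental chain,
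\[
p^{\otimes M}\Omega^\nu(z)=\zeta^\nu\otimes p^{\otimes M},\qquad
p^{\otimes M}\Omega^\mu(z|s)=\zeta^\mu\otimes\beta^U(z|s)\,p^{\otimes M}.
\]
\end{lemma}

{\sl Proof.} We use induction on $k$. For $k=1$ we have $S=W$ and $p=1$, and both formulas follow
from \eqref{Omega} and \eqref{kill}.

Let $k\ge2$. Identify $V/S$ with $\widetilde V=S_2\oplus\dots\oplus S_k\oplus\CC e_1$ and equip
it with the twist $\tilde\kappa=\pi\kappa|_{\widetilde V}$. The subspace $S_2$ satisfies
\eqref{cyclic} with $k-1$ in place of $k$, and the relevant rectangle for $\widetilde V$ is $Y_2$.
Let $\widetilde\Omega_2,\dots,\widetilde\Omega_{k+1}$ be the maps \eqref{Omega} for the chain
with site space $\widetilde V$, built from $\kappa w_j$ and $\kappa s$. Let $\Pi$ denote $\pi$
applied to all factors, both auxiliary and quantum. We claim that
\begin{equation}\label{descent}
\Pi\,T^{K_j}\Omega_j=\widetilde\Omega_j\,\pi^{\otimes M},\qquad j=k+1,\dots,2 .
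\end{equation}

A vector that $T^0$ permutes from the auxiliary space into a site stays in that site. Hence
\begin{equation}\label{inert}
\pi^{\otimes M}T^0(z)(x\otimes\xi)=x\otimes\pi^{\otimes M}\xi,\qquad x\in S .
\end{equation}
This gives \eqref{descent} for $j=k+1$. Assume it for $j+1$, and put $K=K_{j+1}$ and
$\Xi=T^K\Omega_{j+1}$. In $T^{K_j}\Omega_j=E_jT_1(z_1)\cdots T_d(z_d)(w_j\otimes\Xi)$, the
leftmost $\ell_j$ matrices act on $w_j\in S^{\otimes\ell_j}$. By \eqref{inert} and
$E_j=E_j(1\otimes E_{j+1})$,
\[
\pi^{\otimes M}T^{K_j}\Omega_j
=\kappa\,E_j\bigl(w_j\otimes\pi^{\otimes M}(T^0)^K\,\Xi\bigr),
\]
where $\kappa$ acts on all auxiliary factors. By \eqref{kill} we may replace $\pi^{\otimes M}$
by $\Pi$ on the right. Next,
$\Pi(T^0)^K\Xi=(\widetilde T^0)^K\widetilde\Omega_{j+1}\pi^{\otimes M}$ by the assumption.
Applying $\pi$ to the auxiliary factors turns $\kappa$ into $\tilde\kappa$ and gives
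\eqref{descent} for $j$.

Finally, \eqref{kill} and \eqref{descent} for $j=2$ give
$\pi^{\otimes M}\Omega_1=E_1(w_1\otimes\widetilde\Omega_2)\pi^{\otimes M}$. It remains to apply
the lemma for $k-1$ to $\widetilde\Omega_2$. \qed

\section{Proof of proposition~\ref{P-2}}\label{S-P2}

By induction on $a$, it suffices to prove an identity without inverse operators:
\begin{equation}\label{key}
\cN(z|s)\,\BB(\bu;F_G)=\cD(z)\,\BB(\{z,\bu\};F_{s\otimes G}).
\end{equation}
On each side, the numbers $y_j$ are computed by \eqref{y} from the respective set of
parameters.

\subsection{Fundamental chains}

Both sides of \eqref{key} are rational in $z$, $\bu$ and $\bth$, so we take all these parameters
generic. The operators $\kappa_\alpha\varrho_\alpha^+$ and $\varrho_\alpha^-$ fix $\vac$. By
\eqref{intertw}, they send $\BB(\bu;F)$ to the Bethe vectors of $L_\alpha T'$ and $T'L_\alpha$
with the same $\bu$ and $F$. Proposition~\ref{P-C} then shows that a semi-on-shell vector
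satisfies
\begin{equation}\label{siteB}
\pi_\alpha\bigl(\kappa_\alpha\varrho^+_\alpha-f(\bu,\theta_\alpha)\varrho^-_\alpha\bigr)
\BB(\bu;F)=0,\qquad\alpha=1,\dots,M .
\end{equation}

By proposition~\ref{P-A}, there is a linear isomorphism $\gamma:K^\nu\to K^\mu$ with
\begin{equation}\label{gamma}
\gamma\zeta^\nu=\zeta^\mu,\qquad
L^{K^\mu}_\alpha(z)\,\gamma=f(z,\theta_\alpha)\,\gamma\,L_\alpha^{K^\nu}(z+c).
\end{equation}
Consider two vectors in $K^\mu\otimes\cH$:
\[
\xi_1=\Omega^\mu(z|s)\,\BB(\bu;F_G),\qquad
\xi_2=\gamma\,\Omega^\nu(z+c)\,\BB(\{z,\bu\};F_{s\otimes G}).
\]
By \eqref{siteB} and \eqref{siteOmega}, both of them solve the system
\[
\pi_\alpha\bigl(\kappa_\alpha\varrho^+_\alpha
-f(\bu,\theta_\alpha)L^{K^\mu}_\alpha(z)\varrho^-_\alpha\bigr)\xi=0,\qquad\alpha=1,\dots,M .
\]
For $\xi_2$, the additional parameter $z$ contributes a factor $f(z,\theta_\alpha)$ to
\eqref{siteB}, and this is exactly the factor in \eqref{gamma}.

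By lemma~\ref{L-Res} and \eqref{projbeta}, the two vectors also have the same projection:
\[
p^{\otimes M}\xi_1=p^{\otimes M}\xi_2
=\zeta^\mu\otimes\beta^U(z|s)\,\beta^U_1(u_1)\cdots\beta^U_a(u_a)\bigl(G\otimes\vac\bigr).
\]
Lemma~\ref{L-U} now gives $\xi_1=\xi_2$. The coefficient of $\zeta^\mu$ in this equality is
\eqref{key}.

\subsection{Arbitrary special models}

Write $\kappa^{-1}T(u)=1+\sum_{l\ge0}t^{(l)}u^{-l-1}$ and
$\lambda(u)=1+\sum_{l\ge0}\lambda_lu^{-l-1}$, and assign level $l$ to $t^{(l)}_{ij}$ and to
$\lambda_l$. By proposition~\ref{P-1}, the values of $\lambda$ enter \eqref{key} polynomially.
Clear the scalar denominators in the difference of the two sides, and expand it at infinity in
$z$ and $\bu$. Each coefficient has the form $\mathcal X\vac$, where $\mathcal X$ is a
polynomial in the $t^{(l)}_{ij}$ and $\lambda_l$ that is the same for all special models with
the given $\kappa$ and $S$.

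By \eqref{RTT}, the supercommutator of two generators is a combination of single generators of
the same total level and of quadratic terms of lower level. So we can order $\mathcal X$,
putting the $t^{(l)}_{1j}$ with $j\ge2$ on the left. Then \eqref{vacuum} gives
\begin{equation}\label{PBW}
\mathcal X\vac=\sum_{\mathfrak m}Q_{\mathfrak m}(\lambda_0,\lambda_1,\dots)\,\mathfrak m\vac .
\end{equation}
Here $\mathfrak m$ runs over ordered monomials in the $t^{(l)}_{1j}$, $j\ge2$, without repeated
odd factors. The polynomials $Q_{\mathfrak m}$ do not depend on the model. We know that
\eqref{PBW} vanishes in all fundamental chains, and we deduce that all $Q_{\mathfrak m}$ are
zero.

In a chain, $t^{(l)}$ and $\lambda_l$ are polynomials in $\bth$ of degree $l$, with leading parts
$c\sum_\alpha\theta_\alpha^lP_{0\alpha}$ and $c\sum_\alpha\theta_\alpha^l$. Suppose that some
$Q_{\mathfrak m}\neq0$. Keep only the terms of highest total level in \eqref{PBW} and take their
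leading parts in $\bth$. Consider the component in which exactly the sites $1,\dots,b$ carry
vectors of $W$. Only monomials $t^{(l_1)}_{1j_1}\cdots t^{(l_b)}_{1j_b}$ of length $b$
contribute. Each of them gives a nonzero multiple of the graded symmetrization of
$\theta_1^{l_1}e_{j_1}\otimes\dots\otimes\theta_b^{l_b}e_{j_b}$, and these symmetrizations are
linearly independent. For large $M$, the variables $\theta_1,\dots,\theta_b$ and the power sums
with $l\ge1$ that occur are algebraically independent. Hence the retained parts of the
$Q_{\mathfrak m}$ vanish at $\lambda_0=cM$ for all large $M$, and so vanish identically. This is
a contradiction.

Thus \eqref{key} holds in every special model, and proposition~\ref{P-2} is proved.

\section{Proof of proposition~\ref{P-3}}\label{S-P3}

Identify $S^{\otimes a}$ with the exterior algebra of $\CC^a$ by sending $s_I$ to the ordered
wedge product of the $\varepsilon_i$, $i\in I$. For a matrix $A$, let $\delta(A)$ be its extension
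to a derivation of this algebra. Let $\mathsf n$ denote the projector onto the odd part of a
graded space. Then $\mathsf n_j=\delta(\varepsilon_j\varepsilon_j^{\,t})$.

On $\CC^a$, the operator $r_{ij}$ fixes a hyperplane and rescales $\varepsilon_i-\varepsilon_j$.
On $S^{\otimes a}$, the permutation $P_{ij}$ equals $1$ on the exterior algebra of this
hyperplane and $-1$ on its product with $\varepsilon_i-\varepsilon_j$. So $r_{ij}$ acts on
$S^{\otimes a}$ as the automorphism induced by its action on $\CC^a$. By \eqref{Lax},
\begin{equation}\label{dL}
\delta(\cL)=\sum_{j=1}^ay_jf(u_j,\bu_j)\,(\rho_j^-)^{-1}\mathsf n_j\rho_j^- .
\end{equation}

\begin{lemma}\label{L-Q}
Let $W^\circ$ be a graded space with an even operator $\kappa^\circ$ and an even map
$p^\circ:W^\circ\to S$. Let $F$ solve \eqref{onshell} with the twist $\kappa^\circ$ and some
$(\bu,y)$, and put $G=(p^\circ)^{\otimes a}F$. Then for every polynomial $Q$,
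\begin{equation}\label{QQ}
(p^\circ)^{\otimes a}\sum_jQ(\kappa^\circ_j)F=\tr Q(\cL)\;G,\qquad
(p^\circ)^{\otimes a}\sum_j\mathsf n_jQ(\kappa^\circ_j)F=\delta\bigl(Q(\cL)\bigr)G .
\end{equation}
\end{lemma}

{\sl Proof.} It is enough to take $Q(x)=x^l$. We first show that the left-hand sides are obtained
from $G$ by operators that depend only on $(\bu,y)$ and are regular in these variables.

Let $W'=S^{\oplus(l+1)}$ with the twist $\kappa'(v_0,\dots,v_l)=(v_1,\dots,v_l,0)$. The last
summand satisfies \eqref{cyclic}, and the corresponding projection $p'$ selects $v_0$. The map
\[
t:W^\circ\to W',\qquad
t(v)=\bigl(p^\circ v,\,p^\circ\kappa^\circ v,\dots,p^\circ(\kappa^\circ)^lv\bigr)
\]
intertwines the twists modulo the last summand. Hence $t^{\otimes a}F$ solves \eqref{semi} for
$W'$ and has projection $G$. It is therefore the solution $F_G$ of section~\ref{S-P1}. Each
vector $(p^\circ)^{\otimes a}(\kappa_j^\circ)^lF$ is one of its components, which proves our
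assertion.

It now suffices to check \eqref{QQ} for $(\bu,y)\in\mathcal O$ and for the space $W^\sharp$ of
section~\ref{SS-E}. Let $F_I$ be the solution \eqref{sharp} with $s_1\otimes\dots\otimes s_a=s_I$.
The projections $G_I=\psi s_I$ form a basis of $S^{\otimes a}$. The two sums in \eqref{QQ} commute
with $\psi$, so they act on $F_I$ as the scalars $\sum_{i=1}^ax_i^l$ and $\sum_{i\in I}x_i^l$.

Apply \eqref{sumrule} with $O=\mathsf n\kappa^\sharp$ to $F_I$, use \eqref{onshell}, and project.
By \eqref{dL} the result is
\[
\delta(\cL)\,G_I=\Bigl(\sum_{i\in I}x_i\Bigr)G_I .
\]
For one-element sets this says that $\cL$ has eigenvalues $x_i$ with eigenvectors $G_{\{i\}}$.
Since the subset sums are distinct, $G_I$ is proportional to the wedge product of the
$G_{\{i\}}$, $i\in I$. Thus $\tr\cL^l$ and $\delta(\cL^l)$ act on $G_I$ as the two scalars found
above. \qed

Now let $F\neq0$ solve \eqref{onshell}. This system preserves the number of odd factors, so we
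first assume that $F$ has a definite number $b'$ of them. By proposition~\ref{P-1},
$G=p^{\otimes a}F\ne0$.

Choose a polynomial $Q$ that equals $1$ at the eigenvalues of the odd block of $\kappa|_W$, and
equals $0$ at all other eigenvalues of $\kappa|_W$ and of $\cL$, in both cases to sufficiently
high order. Then $Q(\kappa)=\mathsf n$ on $W$, and $Q(\cL)$ is a projector onto the column space
of $\varphi$. The two identities \eqref{QQ} become
\[
b'G=bG,\qquad b'G=\delta\bigl(Q(\cL)\bigr)G .
\]
The first gives $b'=b$, so the assumption on $F$ was no restriction. For a projector of rank
$b$, the eigenspace of $\delta(Q(\cL))$ with eigenvalue $b$ in $\bigwedge^b\CC^a$ is the top
exterior power of its image. Hence $G$ is proportional to the wedge product of the columns of
$\varphi$. This proves proposition~\ref{P-3}.

\section{Proof of proposition~\ref{P-4}}\label{S-P4}

All three parts use a limit in which the sites decouple. Put
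$\theta_\alpha=\Theta\theta^0_\alpha$ with distinct $\theta_\alpha^0$, choose sites
$\alpha_1<\dots<\alpha_a$, set $u_j=\theta_{\alpha_j}+v_j$, and let $\Theta\to\infty$. Then
\begin{equation}\label{limit}
T(u_j)\to\kappa_0\Bigl(1+\frac c{v_j}P_{0\alpha_j}\Bigr),\qquad r_{ij}\to1,\qquad
y_j\to1+\frac c{v_j}.
\end{equation}
Up to the factor $\prod_jc/v_j$, the vector $\BB(\bu;F)$ tends to the state that has $F$ at the
chosen sites and $e_1$ at the others.

(i) In this limit $F_G\to\bigl(Z(y_1)\otimes\dots\otimes Z(y_a)\bigr)G$. By \eqref{Z}, the
component of $Z(y)s$ in $S_j$ is $y^{k-j}\kappa^{j-1}s$ plus lower powers of $y$. So the vectors
$Z(y)s$ span $W$. It follows that for generic $\bth$ the semi-on-shell vectors with generic
$\bu$ span $\cH$.

Given $z_0\notin\bth$, choose a basis of such vectors for which all sets $\{z_0,\bu\}$ are
admissible. By \eqref{key} and proposition~\ref{P-1}, $B(z)$ is regular at $z_0$. Thus, as a
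rational function of $(z,\bth)$, the operator $B(z)$ can have poles only on the hyperplanes
$z=\theta_\alpha$ and on hypersurfaces independent of $z$. The latter do not occur, because for
every $\bth$ the operator $\cD(z)$ is invertible at large $z$.

By the Yang--Baxter equation, $r_{12}F_G$ solves \eqref{semi} for the order $2,1,3,\dots,a$ of the
factors. Its projection is $r_{12}G$. Together with \eqref{ZF} and \eqref{main}, this proves the
exchange relation on semi-on-shell vectors. Hence it holds on $\cH$ for generic $\bth$, and for
all $\bth$ by continuity. For odd $s$ we have $P(s\otimes s)=-s\otimes s$, and the sign rule
gives \eqref{exch}.

(ii) Choose eigenvectors $x_1,\dots,x_a\in W$ of $\kappa$, with eigenvalues
$\sigma_1,\dots,\sigma_a$. These eigenvalues differ from $1$. The joint spectrum of the operators
$\kappa_j$ on $W^{\otimes a}$ is simple. So $x_1\otimes\dots\otimes x_a$ deforms to a joint
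eigenvector $F$ of the operators $(\rho_j^-)^{-1}\kappa_j\rho_j^+$, holomorphically in the $v_j$
and $1/\Theta$. In the limit, the conditions \eqref{onshell} read $1+c/v_j=\sigma_j$. By the
implicit function theorem they can be solved for large $\Theta$. As the sites and the $x_j$ vary,
the resulting on-shell vectors tend to a basis of $\cH$. The set of $\bth$ for which such a basis
exists is constructible and contains an open set, so it contains all generic $\bth$.

(iii) The one-magnon Bethe vectors of the one-site chain are the eigenvectors of $\kappa$ in $W$,
and both parities occur among them. So for generic $u$, the one-site operator $X(u)$ has a
nonzero even part and a nonzero odd part. Take $M=a=2$ in \eqref{limit}. Then
$X(u_1)\to X'\otimes1$ and $X(u_2)\to1\otimes X''$, where $X'$ and $X''$ are such one-site
operators. The two products tend to
\[
X'\otimes X''\qquad\text{and}\qquad X'\otimes X''-2\,X'_{\rm odd}\otimes X''_{\rm odd}.
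\]
These are linearly independent, and linear independence is an open condition.
Proposition~\ref{P-4} is proved.

\section*{Conclusion}

We have constructed creation operators that remove the auxiliary roots from the Bethe vectors of
supersymmetric models of arbitrary rank. One odd operator is enough for $\gl(1|n)$, which
includes the conjecture of \cite{GLM}. One even and one odd operator are enough for
$\gl(k+1|k)$. The authors of \cite{LS} asked what structure of $B(u)$ makes such formulas
possible. In our proof it is the covariance property \eqref{cov}, which holds for any monodromy
matrix.

Some questions remain open. For the other superalgebras $\gl(m|n)$, our operators act in a chain
with a larger site space, and we do not know whether this can be avoided.
Proposition~\ref{P-4}(iii) does not exclude a single creation operator that has no scalar
exchange relation. The conditions \eqref{vacuum} are essential for our argument, so the
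non-compact $\mathfrak{psu}(2,2|4)$ chain is not covered. Finally, $B(u)$ raises the number of
magnons and cannot be diagonalized. It would be interesting to find out whether it still leads to
determinant formulas for scalar products similar to those of \cite{GLMR}.

\appendix

\section{Properties of the fusion procedure}\label{A-F}

We use two standard facts. First, in Young's orthogonal form, the permutations of a set of
consecutive entries of a standard tableau act on its basis vector as in the orthogonal form of
the skew diagram occupied by these entries. This form depends only on differences of contents.
Second, by Schur--Sergeev duality \cite{Ser,BerR}, the representations of the symmetric group that
occur in tensor powers of $\CC^{d_0|d_1}$ are those whose diagrams lie in the union of the first
$d_0$ rows and the first $d_1$ columns. The multiplicity spaces are irreducible
$\gl(d_0|d_1)$-modules. Their highest weights consist of the lengths of the first $d_0$ rows,
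followed by the column lengths of the remaining part.

We first recall why \eqref{LK} holds. The boxes $i,\dots,d$ of a rectangular tableau form a Young
diagram rotated by $180^\circ$, in which the box $j$ has content $q_d-q_j$. The corresponding skew
representation is irreducible, and the sum of all transpositions acts on it as the sum of these
contents. Therefore $E\sum_{j>i}P_{ij}=(q_d-q_i)E$. Put $g_i=g(z_i,\theta_\alpha)$. Since
$P_{i\alpha}P_{j\alpha}=P_{ij}P_{i\alpha}$,
\[
(1+g_iP_{i\alpha})\Bigl(1+g_d\sum_{j>i}P_{j\alpha}\Bigr)
=1+g_d\sum_{j>i}P_{j\alpha}+g_i\Bigl(1+g_d\sum_{j>i}P_{ij}\Bigr)P_{i\alpha}.
\]
The sum $\sum_{j>i}P_{ij}$ commutes with the first $i-1$ $L$-operators and can be moved to $E$.
As $g_i\bigl(1+g_d(q_d-q_i)\bigr)=g_d$, downward induction on $i$ gives \eqref{LK}.

\begin{prop}\label{P-A}
In the notation of section~\ref{SS-B}, the following statements hold.
\begin{enumerate}
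\item[(i)] $E_j=E_j(1\otimes E_{j+1})$.
\item[(ii)] $E_j$ annihilates every tensor with more than $\ell_j$ factors in a given subspace of
dimension $(d_0|d_1)$.
\item[(iii)] The vectors \eqref{zeta} are nonzero highest vectors.
\item[(iv)] There is a homogeneous linear isomorphism $\gamma:K^\nu\to K^\mu$ satisfying
\eqref{gamma}.
\end{enumerate}
\end{prop}

{\sl Proof.} (i) The last entries of the tableau of $Y_j$ form a translate of the tableau of
$Y_{j+1}$. So the self-adjoint element $1\otimes E_{j+1}$ fixes the basis vector onto which $E_j$
projects.

(ii) Otherwise $Y_j$ would contain a diagram with $\ell_j+1$ boxes that lies in its hook. But the
hook has only $\ell_j$ boxes.

(iii) Consider the component of $\zeta$ in $S_1^{\otimes\ell_1}\otimes\dots\otimes
S_k^{\otimes\ell_k}$, with the extra factor $e_1$ in the case of $\mu$. Only the permutations that
preserve every hook contribute to it. The coefficient of a permutation in $E_1$ is a positive
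constant times its diagonal matrix element. Each hook is a translate of a Young diagram, so this
part of $E_1$ is a positive multiple of the product of the idempotents of the hooks. These fix the
vectors $\kappa^{j-1}w_j$. Hence $\zeta\neq0$.

The raising operators inside $S_j$ annihilate $\zeta$ by the choice of $w_j$. A raising operator
that maps $e_1$, or $S_i$ with $i>j$, into $S_j$ produces $\ell_j+1$ factors in $S_j$ among the
boxes of $Y_j$. The result is zero by (i) and (ii).

(iv) For the standard Borel subalgebra, the highest weights of $K^\mu$ and $K^\nu$ are
\[
(n+1,\dots,n+1\,|\,0,\dots,0)\qquad\text{and}\qquad(n,\dots,n\,|\,1,\dots,1).
\]
They differ by the supertrace. So, up to a change of parity, $K^\mu$ is the tensor product of
$K^\nu$ with the one-dimensional representation given by the supertrace. The operator $\cP$ is
the split Casimir element of $\gl(V)$, and this tensor product shifts it by $1$. We obtain a
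homogeneous isomorphism $\gamma$ with $\cP\gamma=\gamma(\cP+1)$. A finite-dimensional irreducible
module has a unique highest line for every Borel subalgebra. By (iii) we can therefore normalize
$\gamma\zeta^\nu=\zeta^\mu$. The second formula in \eqref{gamma} follows from \eqref{LK} and
\[
1+g(z,\theta)(\cP+1)=f(z,\theta)\bigl(1+g(z+c,\theta)\cP\bigr).
\]
This completes the proof. \qed

\section{The creation operator for $\gl(1|2)$}\label{A-GLM}

The monodromy matrix of \cite{GLM} is that of a twisted fundamental chain, conjugated by a generic
even matrix. Up to a scalar factor and a change of basis in $\cH$, it has the form \eqref{chain}
with $\kappa_{23}\ne0$. A scalar factor in $T(u)$ only rescales \eqref{Bg}.

Take $s=e_3$ and $S=\CC e_3$, so that $k=2$ and $\kappa e_3\equiv\kappa_{23}e_2$ modulo $S$. The
diagram $\mu$ is a row of three boxes, $\nu$ is a $2\times2$ square, and the hooks are columns.
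Formulas \eqref{Omega}--\eqref{ND} give
\[
\cD(u)=\kappa_{23}^{-2}\,T_{23}(u)T_{23}(u+c),\qquad
\cN(u|e_3)=\kappa_{23}^{-1}\sum_{l=1}^2\Delta_l(u)T_{l3}(u),
\]
where
\[
\Delta_l(u)=T_{23}(u+c)T_{1l}(u)-T_{13}(u+c)T_{2l}(u).
\]
By \eqref{RTT}, the operators $T_{23}(u)$ commute with each other, and
$T_{23}(u+c)T_{13}(u)=T_{13}(u+c)T_{23}(u)$. Hence $\Delta_l(u)=T_{23}(u+c)A_l(u)$ with
\[
A_l=T_{1l}-T_{13}T_{23}^{-1}T_{2l}.
\]
Here and below omitted arguments equal $u$. Thus
\begin{equation}\label{B12}
B(u)=\kappa_{23}\bigl(T_{23}^{-1}A_1T_{13}+T_{23}^{-1}A_2T_{23}\bigr).
\end{equation}

The operators $A_l$ commute with $T_{23}$. To see this, let $K$ be the symmetric square of $V$. By
\eqref{RTT} and \eqref{LK}, the operator $1+g(u,v)\cP$ intertwines $T^K(u)T(v)$ with
$T(v)T^K(u)$. Take the matrix element of this relation between the covector
$(e_2^*\otimes e_1^*)E\otimes e_2^*$ and the vector $E(e_3\otimes e_l)\otimes e_3$. Both are
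eigenvectors of $\cP$ with eigenvalue $-1$, so we get $[\Delta_l(u),T_{23}(v)]=0$.

Furthermore, rows $1,2$ and columns $1,3$ of $T$ form a $\gl(1|1)$ monodromy matrix. Its quantum
Berezinian is $A_1T_{23}^{-1}$, which commutes with its entries \cite{Naz,Gow}, in particular with
$T_{13}$. So \eqref{B12} equals
$\kappa_{23}\bigl(T_{13}A_1T_{23}^{-1}+T_{23}A_2T_{23}^{-1}\bigr)=\kappa_{23}B^g(u)$.

\section{Adding one site}\label{A-C}

We need a simple case of the composite model formulas \cite{IK}. Let $T'$ be a special model with
vacuum eigenvalue $\lambda'$, and let $L=L_\alpha$ be an additional site with parameter $\theta$.
Both $LT'$ and $T'L$ are special models with $\lambda(u)=\lambda'(u)f(u,\theta)$. Let $\BB'_j(F)$
be the vector obtained by applying the ordered product of the $\beta'_i(u_i)$, $i\ne j$, to
$F\otimes\vac$, and placing the $j$-th factor of $F$ at the site $\alpha$.

\begin{prop}\label{P-C}
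For every $F\in W^{\otimes a}$, with $y_j$ given by \eqref{y},
\begin{multline}\label{comp}
\BB[LT'](\bu;F)-f(\bu,\theta)\,\BB[T'L](\bu;F)\\
=\sum_{j=1}^ag(u_j,\theta)f(\bu_j,\theta)f(u_j,\bu_j)\,
\BB'_j\bigl((\kappa_j\rho_j^+-y_j\rho_j^-)F\bigr).
\end{multline}
In particular, $\pi_\alpha$ annihilates this vector if $F$ satisfies \eqref{semi}.
\end{prop}

{\sl Proof.} Expand the $L$-operators. The components of $\BB[LT']$ and $\BB[T'L]$ with $e_1$ at the
site $\alpha$ are $f(\bu,\theta)\BB[T'](\bu;F)$ and $\BB[T'](\bu;F)$, so they cancel in
\eqref{comp}. Let $A'=T'_{11}$ and let $D'$ be the block of $T'$ acting on $W$. The components with
a vector of $W$ at the site $\alpha$ are, respectively,
\begin{align*}
&\sum_jg(u_j,\theta)\prod_{i>j}f(u_i,\theta)\;
\beta'_1\cdots\beta'_{j-1}D'_j(u_j)\beta'_{j+1}\cdots\beta'_a\,\bigl(F\otimes\vac\bigr),\\
&\sum_jg(u_j,\theta)\;\beta'_1\cdots\beta'_{j-1}A'(u_j)\beta'_{j+1}\cdots\beta'_a\,
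R_{1j}(u_1,\theta)\cdots R_{j-1,j}(u_{j-1},\theta)\bigl(F\otimes\vac\bigr).
\end{align*}
Here $\beta'_i=\beta'_i(u_i)$, and the factor $j$ is identified with the site $\alpha$. We move
$D'$ and $A'$ to the right using the following consequences of \eqref{RTT}:
\begin{align*}
D'_1(u)\beta'_2(v)&=\beta'_2(v)D'_1(u)R_{12}(u,v)-g(u,v)\beta'_2(u)D'_1(v)P_{12},\\
A'(u)\beta'_2(v)&=f(v,u)\beta'_2(v)A'(u)+g(u,v)\beta'_2(u)A'(v).
\end{align*}
Together with \eqref{ZF}, this brings each sum to the form $\sum_j\BB'_j(C_jF)$. Apart from a
factor $\lambda'(u_j)$ in the second sum, the matrices $C_j$ do not depend on the model. They are
unique, because in a long chain in the limit \eqref{limit} the maps $\BB'_j$ are injective and have
independent images.

The term without $\beta'(u_1)$ arises only from $j=1$, when no arguments are exchanged. For the two
sums this gives
\[
C_1=g(u_1,\theta)f(\bu_1,\theta)f(u_1,\bu_1)\,\kappa_1\rho_1^+,\qquad
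C_1=g(u_1,\theta)\lambda'(u_1)f(\bu_1,u_1).
\]
To find $C_j$, first move $u_j$ to the first position by \eqref{ZF}, which replaces $F$ by
$\rho^-_jF$. Using $r_{ij}r_{ji}=1$ we obtain
\[
C_j=g(u_j,\theta)f(\bu_j,\theta)f(u_j,\bu_j)\,\kappa_j\rho_j^+,\qquad
C_j=g(u_j,\theta)\lambda'(u_j)f(\bu_j,u_j)\,\rho_j^- .
\]
Since $f(\bu,\theta)\lambda'(u_j)=f(\bu_j,\theta)\lambda(u_j)$, formula \eqref{comp} follows. \qed

\end{document}
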